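\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[algoruled,linesnumbered]{algorithm2e}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\Ex}{\mathop{\mathbb{E}}\nolimits}
\renewcommand{\Pr}{\mathop{\mathrm{Pr}}\nolimits}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\nul}{\operatorname{null}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\tr}{^{\mathsf T}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\title{Popping algorithms for directed graphs}
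\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give faster algorithms for sampling root-connected subgraphs and for approximating directed all-terminal network reliability.
  For $n$ vertices, $m$ arcs, and failure probabilities bounded away from $1$, we obtain
  \begin{itemize}
    \item an exact sampler with expected time $O(mn)$ for Eulerian digraphs;
    \item an approximation scheme with time $\tO(mn)$ for Eulerian digraphs;
    \item an approximation scheme and a sampler with time $\tO(m^2n^4)$ for all digraphs.
  \end{itemize}
  The previous algorithm for either class goes through matroid intersection, and its running time has exponent $13$.
  The first two results rest on an identity: the expected number of times that cluster-popping resamples a vertex is an expected first-passage distance.
\end{abstract}

\maketitle

\section{Introduction}

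Network reliability was one of the original motivations for the class \#{\bf P} \cite{Val79}.
In the directed all-terminal version, also called \emph{reachability}, the arcs of a digraph fail independently,
and we want the probability that every vertex can still reach a given root.
Exact evaluation is \#{\bf P}-hard \cite{PB83}.
The problem contains the two other classical reliability measures.
Undirected all-terminal reliability is the case of bi-directed graphs \cite{Bal80,GJ19}.
Two-terminal reliability is the case in which every vertex has an arc to the source that never fails.

Gorodezky and Pak \cite{GP14} introduced cluster-popping, an exact sampler for the root-connected subgraphs of any digraph.
It can take exponential time.
Guo and Jerrum \cite{GJ19} proved that it is efficient on bi-directed graphs, which gave the first fully polynomial-time randomised approximation scheme (FPRAS) for undirected reliability.
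Guo and He \cite{GH18} then found the tight $O(mn)$ bound on those graphs, derived an $O(mn^2\log n)$ time FPRAS, and asked for faster algorithms.
Both special cases above now have fast algorithms.
Undirected reliability can be approximated in time $\tO(mn)$ \cite{CGZZ24} and even $\tO(m+n^2)$ \cite[Appendix A]{FGZ26},
and directed two-terminal reliability in time $\tO(mn)$ \cite{FFG26}.

Much less is known for other digraphs.
Chen and Liu \cite{CL26} recently gave the first FPRAS for reachability, by a reduction to counting common bases of two matroids (for which see also \cite{Ope26}).
Their algorithm makes $\tO(N^{13}/\eps^2)$ oracle calls on a ground set of size $N$, and here $N=\Omega(m)$.
In this paper we give direct and much faster algorithms.
Let $p_{\max}$ be the largest failure probability, and put $q=1-p_{\max}$ and $\kappa=p_{\max}/q$.
\begin{itemize}
  \item
    On an Eulerian digraph, we show that the expected number of times cluster-popping resamples a vertex $v$
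    \emph{equals} the expected first-passage distance from the root to $v$ in the target distribution.
    Hence it resamples at most $\kappa mn$ arcs in expectation.
    This class includes all regular digraphs, and we know of no earlier polynomial bound for it.
    The identity also determines the worst-case constant in terms of $n^3$ on bi-directed graphs, which was left open in \cite{GH18}.
    See Theorem~\ref{thm:identity} and Corollary~\ref{cor:constant}.
  \item
    On the same class we give an FPRAS with running time $\tO((1+\kappa)mn/\eps^2)$.
    Up to logarithms, the whole count costs no more than one worst-case sample.
    On undirected graphs this saves a factor $n$ over \cite{GH18}, and matches \cite{CGZZ24} using cluster-popping alone.
    See Theorem~\ref{thm:euler-count}.
  \item
    On an arbitrary digraph we give an FPRAS with running time $\tO(m^2n^3(n+\eps^{-2})/q^2)$, and a sampler with a similar bound.
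    The algorithm is a reweighted form of popping that never has more than one minimal cluster.
    See Theorem~\ref{thm:general}.
\end{itemize}
The existence of an FPRAS is due to \cite{CL26}; our contribution is the running times and the methods.
We do not reach $\tO(mn)$ for all digraphs.

The identity is proved by giving the arcs geometric lengths and shifting these by a potential, as in shortest path algorithms.
It is related to the root-independence of reachability in Eulerian digraphs, due to Perrot and Pham \cite{PP16}, and to T\'othm\'er\'esz's geometric proof of that fact \cite{Tot24}.
For counting, we add weak shortcuts to the root and anneal them away.
As they weaken, samples become more expensive but fewer are needed, and the two effects cancel.

For general digraphs, we learn weights for defective states along an annealing path, following Jerrum, Sinclair, and Vigoda \cite{JSV04} and the first version of \cite{FFG26}.
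We do not prove rapid mixing. We only control the frequencies of the defect types, as in the restricted Poincar\'e inequalities of Chen, Vigoda, and Yang \cite{CVY26}.
The main step is a transport inequality, Lemma~\ref{lem:transport}.
The idea of paying for a transport with a quadratic form that has one positive eigenvalue comes from \cite{Ope26},
and the facts about such forms are standard in the theory of log-concave polynomials \cite{ALOV19,BH20}.
We prove the ones that we need.

\section{Cluster-popping}

Let $G=(V,A)$ be a digraph with root $r$, with $n=\abs{V}\ge2$ and $m=\abs{A}$.
Parallel arcs are allowed and loops are not.
Each arc $a$ fails with probability $p_a\in[0,1)$, and is \emph{open} otherwise.
Let $\mu$ be the resulting product distribution of the set $S$ of open arcs.
We call $S$ \emph{root-connected} if every vertex reaches $r$ in $(V,S)$, and we assume that $A$ is root-connected.
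Running times count arithmetic operations and uniform random draws at unit cost.

For $u\in V$, let $W_u(S)$ be the indicator that every vertex reaches $r$ or $u$ in $(V,S)$, and let
\[
  Z_u:=\Ex_\mu W_u,\qquad \pi_u(S):=\mu(S)W_u(S)/Z_u .
\]
The reachability is $Z:=Z_r$, and the target distribution is $\pi:=\pi_r$.
Note that $W_u$ does not depend on the arcs leaving $u$.

A \emph{cluster} is a non-empty set $C\subseteq V\setminus\{r\}$ that no open arc leaves.
Minimal clusters are strongly connected and pairwise disjoint, and $W_u(S)=1$ if and only if every cluster contains $u$.
Thus $W_u=1$ for all $u$ if there is no cluster.
If $C$ is the only minimal cluster, then $W_u=1$ exactly for $u\in C$.
If there are several minimal clusters, all $W_u$ vanish.

\begin{algorithm}
  \caption{Cluster-popping}\label{alg:pop}
  Draw $S$ from $\mu$\;
  \While{$S$ has a cluster}{
    Redraw every arc whose tail lies in a minimal cluster\;
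  }
  \KwRet{$S$}
\end{algorithm}

Let $T_v$ be the number of times that Algorithm~\ref{alg:pop} redraws the arcs leaving $v$.
We use the following known facts, which hold for every digraph.

\begin{proposition}[\cite{GP14,GJL19,GH18}]\label{prop:known}
  The output of Algorithm~\ref{alg:pop} has distribution $\pi$, and $\Ex T_v=Z_v/Z-1$.
  The algorithm can be implemented in time linear in $m$ plus the number of redrawn arcs.
\end{proposition}

The formula is equation (1) of \cite{GH18}, summed over the clusters containing $v$.
Indeed, $Z_v-Z$ is the probability that there is exactly one minimal cluster and that it contains $v$.
The implementation is given in \cite[Section 3.2]{GH18}.

\section{Eulerian digraphs}

\begin{definition}
  An instance is \emph{Eulerian} if $p_a>0$ for all $a$, and for every vertex $v$,
  \[
    \prod_{a\text{ leaving }v}p_a=\prod_{a\text{ entering }v}p_a .
  \]
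\end{definition}

This covers Eulerian digraphs with a common failure probability, and bi-directed graphs in which twin arcs have the same failure probability.
The numbers $-\log p_a$ form a positive circulation, so $G$ is strongly connected.

\begin{remark}
  Arcs leaving $r$ affect neither $Z$ nor the number of resamplings.
  Hence, for a common failure probability, it suffices that every $v\neq r$ has out-degree at least its in-degree.
  Adding at most $m$ arcs out of $r$ then makes the instance Eulerian.
\end{remark}

\subsection{Expected running time}

Give the arcs independent lengths $x_a\in\{0,1,2,\dots\}$ with $\Pr(x_a=j)=(1-p_a)p_a^j$, and declare $a$ open if $x_a=0$.
The open arcs have distribution $\mu$, and $\Ex x_a=p_a/(1-p_a)\le\kappa$.
Let $d_x(u,w)$ be the length of a shortest directed path from $u$ to $w$, and let
\[
  \Omega_v:=\{x\mid \min\{d_x(u,r),d_x(u,v)\}=0\text{ for all }u\in V\}.
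\]
Then $\Pr(\Omega_v)=Z_v$.

\begin{lemma}\label{lem:bijection}
  In an Eulerian instance, for every $v$ there is a bijection $x\mapsto(y,j)$ from $\Omega_v$ to
  \[
    \{(y,j)\mid y\in\Omega_r,\ j\in\mathbb Z,\ 0\le j\le d_y(r,v)\}
  \]
  such that $\Pr(x)=\Pr(y)$.
\end{lemma}
\begin{proof}
  For a function $h:V\to\mathbb Z$, consider non-negative length vectors related by
  \begin{align}\label{eqn:shift}
    y_a=x_a-h(u)+h(u')\qquad\text{for every arc }a=u\to u'.
  \end{align}
  The Eulerian condition gives $\prod_ap_a^{x_a}=\prod_ap_a^{y_a}$, so $\Pr(x)=\Pr(y)$.
  Summing along paths gives
  \begin{align}\label{eqn:dist}
    d_y(u,w)=d_x(u,w)-h(u)+h(w).
  \end{align}

  Given $x\in\Omega_v$, let $h(u)=d_x(u,r)$ and $j=h(v)$, and define $y$ by \eqref{eqn:shift}.
  The triangle inequality shows that $y\ge0$.
  By \eqref{eqn:dist}, $d_y(u,r)=0$ for all $u$, and $d_y(r,v)=d_x(r,v)+j\ge j$.
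  So $(y,j)$ lies in the claimed set.
  Moreover, by \eqref{eqn:dist} the condition $x\in\Omega_v$ reads $\min\{h(u),\,d_y(u,v)+h(u)-j\}=0$, that is,
  \begin{align}\label{eqn:recover}
    h(u)=\max\{0,\,j-d_y(u,v)\}.
  \end{align}
  Hence $(y,j)$ determines $h$ and $x$, and the mapping is injective.

  Conversely, given $(y,j)$, define $h$ by \eqref{eqn:recover} and $x$ by \eqref{eqn:shift}.
  Then $h(v)=j$, and $h(r)=0$ because $j\le d_y(r,v)$.
  For $a=u\to u'$ we have $d_y(u,v)\le y_a+d_y(u',v)$, so $h(u)\ge h(u')-y_a$ and $x_a\ge0$.
  By \eqref{eqn:dist}, $d_x(u,r)=h(u)$ and $d_x(u,v)=d_y(u,v)+h(u)-j$.
  The smaller of these is $0$.
  Thus $x\in\Omega_v$, and $x$ is mapped to $(y,j)$.
\end{proof}

Write $\dist(r,v)$ for the least number of arcs on a directed path from $r$ to $v$ in $G$.

\begin{theorem}\label{thm:identity}
  In an Eulerian instance, for every vertex $v$,
  \[
    \Ex T_v=\Ex\left[d_x(r,v)\mid x\in\Omega_r\right]\le\Ex d_x(r,v)\le\kappa\dist(r,v).
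  \]
  In particular, Algorithm~\ref{alg:pop} redraws at most $\kappa mn$ arcs in expectation, and samples exactly from $\pi$ in expected time $O(m+\kappa mn)$.
\end{theorem}
\begin{proof}
  Lemma~\ref{lem:bijection} gives $Z_v=\sum_{y\in\Omega_r}\Pr(y)(1+d_y(r,v))$.
  The equality then follows from Proposition~\ref{prop:known}.
  The distance is an increasing function of independent lengths, and $\Omega_r$ is a decreasing event,
  so the first inequality is Harris's inequality \cite{Har60}.
  For the second, bound the distance by the length of a fixed path.
\end{proof}

\subsection{A tight example}

The lollipop graph, used in \cite{GH18} to show that $\kappa mn$ is tight, also gives the exact constant in terms of $n$.

\begin{corollary}\label{cor:constant}
  Fix a common failure probability $0<p<1$.
  The maximum expected number of redrawn arcs, over bi-directed versions of connected simple graphs on $n$ vertices, is
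  $\left(\frac4{27}+o(1)\right)\frac{p}{1-p}\,n^3$.
\end{corollary}
\begin{proof}
  Let $D=\max_v\dist(r,v)$, and take a shortest path from $r$ of length $D$.
  It is induced, and every other vertex has at most three neighbours on it.
  Hence $m\le(n-D)^2+6n$.
  By Theorem~\ref{thm:identity} the expectation is at most $\kappa mD\le\kappa\left(\frac4{27}n^3+6n^2\right)$.

  For the lower bound, join $r$ by a path with $\lfloor n/3\rfloor$ edges to a clique on $n-\lfloor n/3\rfloor$ vertices.
  The event $\Omega_r$ does not depend on the arcs of this path that point away from $r$,
  and every path from $r$ to the clique uses all of them.
  So $\Ex T_v\ge\kappa\lfloor n/3\rfloor$ for each $v$ in the clique, and $(4/9-o(1))n^2$ arcs leave these vertices.
\end{proof}

\subsection{Faster reliability approximation}

For $\gamma>0$, let $G_\gamma$ be obtained by adding new arcs $v\to r$ and $r\to v$ for each $v\ne r$, all with failure probability $1/(1+\gamma)$.
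This instance is again Eulerian, and it has at most $3m$ arcs.
We mark its quantities with a superscript $\gamma$, while $\kappa$ still refers to $G$.

For $R\subseteq V\setminus\{r\}$, let $Z_R$ be the probability that every vertex reaches $R\cup\{r\}$ in $G$, and put
\[
  \Phi(\gamma):=\sum_R\gamma^{\abs R}Z_R .
\]
Then $\Phi(0)=Z$ and $\Phi(\gamma)=(1+\gamma)^{n-1}Z^\gamma$.
In a sample from $\pi^\gamma$, let $R$ be the set of vertices whose new arc to $r$ is open.
This set has distribution $\gamma^{\abs R}Z_R/\Phi(\gamma)$.
Define
\[
  g(\gamma):=1+\min\left\{\kappa n,\ 2\sqrt{\kappa/\gamma}\right\}.
\]

\begin{lemma}\label{lem:shortcut}
  A sample from $\pi^\gamma$ can be drawn in expected time $O(m\,g(\gamma))$, and it satisfies $\Ex\abs R\le n\min\{1,\gamma g(\gamma)\}$.
\end{lemma}
\begin{proof}
  We claim that $\Ex d_x(r,v)\le g(\gamma)-1$ in $G_\gamma$ for every $v$.
  A path in $G$ gives the bound $\kappa(n-1)$.
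  Let $\ell=\lceil(\kappa\gamma)^{-1/2}\rceil$.
  If $\dist(r,v)\le\ell-1$ in $G$, the expectation is at most $\kappa(\ell-1)\le\sqrt{\kappa/\gamma}$.
  Otherwise there are $\ell$ vertices other than $r$, each with a path to $v$ in $G$ of at most $\ell-1$ arcs:
  take the last $\ell$ vertices of a shortest path from $r$ to $v$.
  Among them, choose $u$ so that the new arc $r\to u$ is shortest.
  This arc has expected length $1/((1+\gamma)^\ell-1)\le1/(\ell\gamma)$, and the choice of $u$ is independent of the lengths in $G$.
  Therefore
  \[
    \Ex d_x(r,v)\le\frac1{\ell\gamma}+\kappa(\ell-1)\le2\sqrt{\kappa/\gamma},
  \]
  which proves the claim.

  By Theorem~\ref{thm:identity} and Proposition~\ref{prop:known}, $1+\Ex T_v=Z_v^\gamma/Z^\gamma\le g(\gamma)$.
  This gives the running time.
  It also bounds $\Ex\abs R$, because $\Pr(v\in R)=\frac{\gamma}{1+\gamma}Z_v^\gamma/Z^\gamma$.
\end{proof}

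For small $\gamma$, a sample costs about $m/\sqrt\gamma$, while $\Ex\abs R$ is at most about $n\sqrt\gamma$.
The latter bounds the number of samples needed to change $\gamma$ by a constant factor.
This follows from the convexity argument that is standard in simulated annealing \cite{SVV09}.

\begin{lemma}\label{lem:block}
  For any real $s$, a random variable $Y$ with $\Ex Y=\Phi(e^{s-1})/\Phi(e^s)$ and $\Ex Y^2\le e\,(\Ex Y)^2$ can be generated in expected time $O((1+\kappa)mn)$.
\end{lemma}
\begin{proof}
  Let $F(t)=\log\Phi(e^t)$. This function is convex and non-decreasing, and $F'(t)$ is the mean of $\abs R$ under $\pi^{e^t}$.
  Put $\gamma=e^s$ and $M=\lceil n\min\{1,\gamma g(\gamma)\}\rceil$, so that $F'(s)\le M$.
  Let $s_i=s-i/M$ and $\Delta_i=F(s_i)-F(s_{i+1})$.
  For $0\le i<M$, draw $R_i$ independently at parameter $e^{s_i}$, and let $Y=\prod_ie^{-\abs{R_i}/M}$.

  The $i$th factor has mean $e^{-\Delta_i}$ and second moment $e^{-\Delta_i-\Delta_{i+1}}$.
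  So $\Ex Y$ is as claimed, and
  \[
    \frac{\Ex Y^2}{(\Ex Y)^2}=e^{\Delta_0-\Delta_M}\le e^{F'(s)/M}\le e .
  \]
  Since $g(\gamma/e)\le2g(\gamma)$, the expected time is $O(mMg(\gamma))$. Also
  \[
    Mg(\gamma)\le g(\gamma)+n\min\{g(\gamma),\gamma g(\gamma)^2\}.
  \]
  The first term is at most $1+\kappa n$.
  The minimum is at most $1+2\sqrt\kappa$ if $\gamma\ge1$, and at most $2+8\kappa$ if $\gamma\le1$.
\end{proof}

\begin{theorem}\label{thm:euler-count}
  For an Eulerian instance and $0<\eps\le1$, a $(1\pm\eps)$-approximation to $Z$ can be computed with probability at least $3/4$ in expected time
  \[
    O\left(\frac{(1+\kappa)\,mn}{\eps^2}\log^2\frac{(1+\kappa)n}{\eps}\right).
  \]
\end{theorem}
\begin{proof}
  Let $s_+=\lceil\log(8n/\eps)\rceil$, let $s_-=\lfloor\log(\eps/(8n(1+\kappa n)))\rfloor$, and put $\gamma_\pm=e^{s_\pm}$ and $B=s_+-s_-$.
  At $\gamma_+$ all new arcs into $r$ are open with probability at least $1-\eps/8$.
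  Hence
  \[
    1-\eps/8\le\Phi(\gamma_+)/(1+\gamma_+)^{n-1}\le1 .
  \]
  By Lemma~\ref{lem:shortcut}, $(\log\Phi)'(\gamma)=\Ex\abs R/\gamma\le n(1+\kappa n)$.
  Hence $1\le\Phi(\gamma_-)/Z\le e^{\eps/8}$.

  For each integer $s_-<s\le s_+$, average $N=\lceil64B/\eps^2\rceil$ independent copies of the variable in Lemma~\ref{lem:block}.
  The product of the $B$ averages has mean $\Phi(\gamma_-)/\Phi(\gamma_+)$ and relative variance at most $(1+2/N)^B-1\le\eps^2/16$.
  By Chebyshev's inequality it is within a factor $1\pm\eps/2$ of its mean with probability at least $3/4$.
  We output this product times $(1+\gamma_+)^{n-1}$.
  The error is as required, because $(1+\eps/2)e^{\eps/8}/(1-\eps/8)\le1+\eps$.
  Lemma~\ref{lem:block} is used $BN$ times.
\end{proof}

\section{General digraphs}

Without the Eulerian condition, $Z_v/Z$ can be exponentially large.
Take a directed path from $s$ to $r$ whose arcs fail with probability $1/2$,
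and give every inner vertex an arc to $s$ that never fails.
Then $Z_s=1$ and $Z=2^{-(n-1)}$, so cluster-popping returns to $s$ exponentially often.

We compensate by giving the states in which $u$ acts as a second root a weight of about $1/Z_u$.
The basic move chooses such a vertex $u$ and redraws the arcs leaving it.
Throughout this section we delete the arcs leaving $r$.

\subsection{A transport inequality}

For a function $f$ of $S$, let $\Ex_zf$ and $\Var_zf$ be its mean and variance when the arcs leaving $z$ are redrawn and all other arcs are kept.
We write $\pi_uf$ for the mean of $f$ under $\pi_u$.
The following lemma says that the basic moves connect the distributions $\pi_u$ well, however different the numbers $Z_u$ are.

\begin{lemma}\label{lem:transport}
  For all $v,w\in V$ and all $f:2^A\to\mathbb R$,
  \[
    (\pi_vf-\pi_wf)^2\le\frac{4m}{q}\sum_{z\in V}\pi_z[\Var_zf].
  \]
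\end{lemma}

Call a real symmetric matrix \emph{hyperbolic} if it has at most one positive eigenvalue.
Let $\delta_u$ be the unit vector at index $u$.

\begin{lemma}\label{lem:hyperbolic}
  Let $K$ and $K'$ be hyperbolic matrices with zero diagonal.
  \begin{enumerate}
    \item If row $u$ of $K$ is non-zero and $(K\xi)_u=0$, then $\xi\tr K\xi\le0$.
    \item If $K$ and $K'$ have the same non-zero row $u$, then their convex combinations are hyperbolic.
    \item If $K(\alpha,\beta)>0$, then $\xi\tr K\xi\le2(K\xi)_\alpha(K\xi)_\beta/K(\alpha,\beta)$ for all $\xi$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For (1), suppose that $\xi\tr K\xi>0$.
  Then $K$ is negative semidefinite on $H=\{y\mid y\tr K\xi=0\}$.
  We have $\delta_u\in H$ and $\delta_u\tr K\delta_u=0$, so $\delta_u$ is $K$-orthogonal to all of $H$.
  It is also $K$-orthogonal to $\xi$, and thus row $u$ is zero, a contradiction.

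  For (2), both matrices are negative semidefinite on the same hyperplane by (1).
  For (3), apply (1) with $u=\alpha$ to the vector $\xi-\frac{(K\xi)_\alpha}{K(\alpha,\beta)}\delta_\beta$.
\end{proof}

We use two standard matroid constructions \cite[Sections 11.2 and 7.2]{Oxl11}.
First, suppose that each member of a set $J$ is given a set of edges of a multigraph.
The subsets of $J$ whose members can choose distinct edges forming a forest are the independent sets of a matroid on $J$.
We write $\nul(X)=\abs X-\rk(X)$ for its nullity.
Second, a matroid with rank function $\rk^*$ can be extended by an element $\beta$ placed freely in the span of a set $P$.
This means that $\rk^*(Y\cup\{\beta\})=\min\{\rk^*(Y)+1,\rk^*(Y\cup P)\}$.

We apply the first construction to the undirected multigraph underlying $G$.
Each vertex $u\ne r$ is given its open outgoing arcs, and $r$ is given a new pendant edge.
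A set of vertices is then independent if and only if it contains no cluster.
Indeed, if a set $X\not\ni r$ contains no cluster, its members can choose the first arcs of shortest paths out of $X$.
On the other hand, any $\abs C$ edges inside a cluster $C$ contain a cycle.
It follows that $W_u$ is the limit as $\eta\to0$ of
\begin{align}\label{eqn:soft}
  \eta^{\nul(V\setminus\{u\})}.
\end{align}
\emph{For the rest of this subsection}, fix $0<\eta<1$, let $W_u$ denote \eqref{eqn:soft}, and define $Z_u$ and $\pi_u$ accordingly.
Now $W_u$ is positive. It is still increasing in $S$, and independent of the arcs leaving $u$.
The limits of the $Z_u$ are positive, so it suffices to prove Lemma~\ref{lem:transport} for each $\eta$.

\begin{lemma}\label{lem:kernel}
  Fix an arc $e$ with tail $z$.
  There is a hyperbolic matrix $K=K(S)$ with zero diagonal, indexed by $V$ and two new symbols $\alpha,\beta$, with the following properties.
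  \begin{enumerate}
    \item $K$ does not depend on the state of $e$.
    \item For $u\in V$, row $u$ does not depend on the arcs leaving $u$.
    \item For $u\in V$, $K(\alpha,u)=W_u(S\setminus\{e\})$ and $K(\beta,u)=W_u(S\cup\{e\})$. Also $K(\alpha,\beta)=W_z(S)$.
  \end{enumerate}
  The conditional expectation of $K$, given the states of any set of arcs, is hyperbolic as well.
\end{lemma}
\begin{proof}
  Let $J=V\cup\{\alpha\}$.
  Give the vertices their edges according to $S\setminus\{e\}$, and give $\alpha$ the single edge $e$.
  Let $\rk^*$ be the rank function of the dual matroid, so that $\nul(J\setminus Y)=\nul(J)-\rk^*(Y)$ for $Y\subseteq J$.
  Extend the dual by an element $\beta$ placed freely in the span of $\{z,\alpha\}$, and define
  \[
    K(i,j):=\eta^{\nul(J)-\rk^*(\{i,j\})}\quad(i\ne j),\qquad K(i,i):=0.
  \]

  Property (1) is clear, and so is the formula for $K(\alpha,u)$.
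  We have $\rk^*(\{z,\beta\})=\rk^*(\{\alpha,\beta\})=\rk^*(\{z,\alpha\})$, so the corresponding entries all equal $W_z$.
  For $u\ne z$, the rank of $\{u,\beta\}$ is the larger of the ranks of $\{u,\alpha\}$ and $\{u,z\}$.
  Hence $K(\beta,u)=\max\{K(\alpha,u),K(z,u)\}$.
  This equals $W_u(S\cup\{e\})$: in a largest choice of edges for $V\setminus\{u\}$, either $z$ does not use $e$, or it does and can be replaced by $\alpha$.
  This proves (3).
  Property (2) follows, since for $j\in J\setminus\{u\}$ the entry $K(u,j)$ is determined by the nullity of a set not containing $u$.

  Put $t_i=\eta^{-\rk^*(\{i\})}$.
  Let $\Pi(i,j)=1$ if $i=j$ or if $i,j$ are parallel non-loops of the extended dual, and let $\Pi(i,j)=0$ otherwise.
  This is the matrix of an equivalence relation, so it is positive semidefinite.
  Checking the cases gives
  \[
    K(i,j)=\eta^{\nul(J)}\,t_it_j\left(1-\eta\,\mathbf 1[i=j]-(1-\eta)\Pi(i,j)\right).
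  \]
  Thus $K$ is a rank-one matrix minus a positive semidefinite one, and it is hyperbolic.

  Finally, average out the arcs one at a time.
  For an arc with tail $u$, the two matrices being averaged share row $u$ by (2), and this row is non-zero by (3).
  So Lemma~\ref{lem:hyperbolic}(2) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:transport}]
  Assume that $v\ne w$.
  List the arcs with $p_a>0$ as $e_1,\dots,e_{m'}$, so that arcs with the same tail are consecutive, and let $z_i$ be the tail of $e_i$.
  Let $\mathcal F_i$ record the states of the first $i$ of them, and put $Z^i_u=\Ex[W_u\mid\mathcal F_i]$.
  Note that $Z^i_{z_i}=Z^{i-1}_{z_i}$.

  \emph{The transport.}
  Define $\mathcal F_i$-measurable vectors $\xi^i\in\mathbb R^V$ by
  \[
    \xi^0=\frac{\delta_v}{Z_v}-\frac{\delta_w}{Z_w},\qquad
    \xi^i=\xi^{i-1}+c_i\delta_{z_i},\qquad
    c_i=-\frac{\sum_u\xi^{i-1}_uZ^i_u}{Z^{i-1}_{z_i}} .
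  \]
  By induction, $\sum_u\xi^i_uZ^i_u=0$ and $\Ex[c_i\mid\mathcal F_{i-1}]=0$ for all $i$.
  Let $C_z$ be the sum of the $c_i$ with $z_i=z$.
  The first identity at $i=m'$ says that, for every configuration,
  \begin{align}\label{eqn:flow}
    \frac{W_v}{Z_v}-\frac{W_w}{Z_w}=-\sum_zC_zW_z .
  \end{align}

  \emph{The cost of one arc.}
  Fix $i$, and write $e=e_i$ and $z=z_i$.
  We claim that
  \begin{align}\label{eqn:cost}
    \Ex[c_i^2W_z]\le\frac4{qZ_z}.
  \end{align}
  Let $K$ be the matrix of Lemma~\ref{lem:kernel} for $e$, and let $K_j=\Ex[K\mid\mathcal F_j]$.
  Extend the vectors by zeros at $\alpha$ and $\beta$, and put $Q_j=(\xi^j)\tr K_j\xi^j$.
  The diagonal is zero, and row $z_j$ is the same in $K_j$ and $K_{j-1}$. Therefore
  \[
    Q_j=(\xi^{j-1})\tr K_j\xi^{j-1}+2c_j(K_{j-1}\xi^{j-1})_{z_j}.
  \]
  Hence $(Q_j)$ is a martingale, and $\Ex Q_{i-1}=Q_0=-2K_0(v,w)/(Z_vZ_w)$.

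  Condition on $\mathcal F_{i-1}$, and let
  \[
    b_0=(K_{i-1}\xi^{i-1})_\alpha,\qquad b_1=(K_{i-1}\xi^{i-1})_\beta,\qquad \zeta=K_{i-1}(\alpha,\beta)=Z_z^{i-1}.
  \]
  By Lemma~\ref{lem:kernel}(3), $c_i=-b_0/\zeta$ if $e$ fails, and $c_i=-b_1/\zeta$ if $e$ is open.
  In particular $p_eb_0+(1-p_e)b_1=0$. Using Lemma~\ref{lem:hyperbolic}(3),
  \[
    \Ex[c_i^2W_z\mid\mathcal F_{i-1}]=\frac{p_eb_0^2+(1-p_e)b_1^2}{\zeta}=-\frac{b_0b_1}{\zeta}\le-\frac{Q_{i-1}}2 .
  \]
  Taking expectations gives $\Ex[c_i^2W_z]\le K_0(v,w)/(Z_vZ_w)$.

  Now apply Lemma~\ref{lem:hyperbolic}(3) to $K_0$ and $\xi=\delta_v/Z_v+\delta_w/Z_w$.
  Since $W_u$ is increasing, $0\le(K_0\xi)_\alpha\le2$.
  Since $e$ is open with probability at least $q$, $0\le(K_0\xi)_\beta\le2/q$.
  We get $2K_0(v,w)/(Z_vZ_w)\le8/(qZ_z)$, and \eqref{eqn:cost} follows.

  \emph{Summing up.}
  Condition on all arcs not leaving $z$. This fixes $W_z$.
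  Because the arcs leaving $z$ are consecutive, the $c_i$ with $z_i=z$ are still martingale differences.
  Thus $\Ex_zC_z=0$, and $\Ex[C_z^2W_z]\le4d_z/(qZ_z)$, where $d_z$ is the out-degree of $z$.
  By the Cauchy--Schwarz inequality,
  \[
    \abs{\Ex[fC_zW_z]}=\abs{\Ex[(f-\Ex_zf)C_zW_z]}\le\sqrt{Z_z\,\pi_z[\Var_zf]}\cdot\sqrt{\frac{4d_z}{qZ_z}} .
  \]
  Multiply \eqref{eqn:flow} by $f$ and take expectations.
  Another application of Cauchy--Schwarz, with $\sum_zd_z=m$, finishes the proof.
\end{proof}

\subsection{A reweighted popping chain}

We return to the indicators $W_u$.
Name the vertices other than $r$ as $1,\dots,n-1$, and fix a spanning arborescence directed towards $r$.
For $0\le k\le n-1$, the instance at \emph{level} $k$ is obtained by making the arborescence arcs that leave $k+1,\dots,n-1$ always open.
Write $\mu_k$, $Z_{k,u}$, and $\pi_{k,u}$ for its quantities.
Level $n-1$ is the input. Moreover,
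\begin{align}\label{eqn:levels}
  Z_{0,u}=1,\qquad qZ_{k-1,u}\le Z_{k,u}\le Z_{k-1,u},\qquad Z_{k,k}=Z_{k-1,k}.
\end{align}
These hold because levels $k-1$ and $k$ differ only in one arc, which leaves the vertex $k$.

Fix a top level $L$, and positive weights $\lambda_{k,u}$ for $0\le k\le L$ and $u\in V$.
Let $\Lambda_k(S)=\sum_u\lambda_{k,u}W_u(S)$.
Our chain lives on the support of the distribution $\rho(k,S)\propto\mu_k(S)\Lambda_k(S)$.
In particular, $S$ always has at most one minimal cluster.
One step is described in Algorithm~\ref{alg:chain}.
It takes $O(m)$ time, as all $W_u(S)$ can be read off from the strongly connected components.

\begin{algorithm}
  \caption{One step of reweighted popping from $(k,S)$}\label{alg:chain}
  Choose $u\in V$ with probability $\lambda_{k,u}W_u(S)/\Lambda_k(S)$\;
  \If{$u\in\{1,\dots,L\}$ and $k\in\{u-1,u\}$}{
    Redraw $k$ from $\{u-1,u\}$ with probability proportional to $\lambda_{k,u}$\;
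  }
  Redraw the arcs leaving $u$ according to $\mu_k$\;
\end{algorithm}

We call a pair $(k,u)$ a \emph{class}. Define
\[
  \theta_{k,u}:=\frac{\lambda_{k,u}Z_{k,u}}{\sum_{l,w}\lambda_{l,w}Z_{l,w}},\qquad
  h_{k,u}(l,S):=\mathbf 1[l=k]\,\frac{\lambda_{k,u}W_u(S)}{\Lambda_k(S)} .
\]
Regard $\pi_{k,u}$ as a distribution on the states at level $k$.
Then $\rho=\sum_{k,u}\theta_{k,u}\pi_{k,u}$, and the density of $\pi_{k,u}$ with respect to $\rho$ is $h_{k,u}/\theta_{k,u}$.
Let $\theta_{\min}$ be the least $\theta_{k,u}$, and put
\[
  \tau:=\frac{6mn}{q\,\theta_{\min}} .
\]

\begin{lemma}\label{lem:chain}
  The chain has stationary distribution $\rho$, and it has the following properties.
  \begin{enumerate}
    \item Started from $\pi_{0,r}=\mu_0$, after $b$ steps it is within total variation distance $\frac12\sqrt{\tau/(2b)}$ of $\rho$.
    \item Started from $\rho$, the average of $h_{k,u}/\theta_{k,u}$ over $t$ steps has mean $1$ and variance at most $2\tau/t$.
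  \end{enumerate}
\end{lemma}
\begin{proof}
  Consider the joint distribution of $(k,u,S)$ that is proportional to $\lambda_{k,u}\mu_k(S)W_u(S)$.
  Let $Y$ record $u$, the arcs not leaving $u$, and the level, except that levels $u-1$ and $u$ are identified when $1\le u\le L$.
  Algorithm~\ref{alg:chain} draws $Y$ given $(k,S)$, and then draws $(k,S)$ given $Y$.
  Hence its transition operator $P$ is self-adjoint and positive semidefinite on $L^2(\rho)$, and
  \[
    \mathcal E(f):=\langle f,(I-P)f\rangle_\rho=\Ex\Var(f\mid Y).
  \]

  Split this conditional variance according to the level.
  The part within levels is $\sum_{k,u}\theta_{k,u}\pi_{k,u}[\Var_uf]$, where $\Var_u$ refers to $\mu_k$ at level $k$.
  For the part between levels, note that $\pi_{k-1,k}$ and $\pi_{k,k}$ agree on the arcs not leaving $k$.
  By Jensen's inequality, the vertex $u=k$ contributes at least
  \[
    \frac{\theta_{k-1,k}\,\theta_{k,k}}{\theta_{k-1,k}+\theta_{k,k}}\,(\pi_{k,k}f-\pi_{k-1,k}f)^2 .
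  \]
  Therefore
  \begin{align}\label{eqn:dirichlet}
    \mathcal E(f)\ge\theta_{\min}\left(\sum_{k=0}^L\sum_{u\in V}\pi_{k,u}[\Var_uf]+\frac12\sum_{k=1}^L(\pi_{k,k}f-\pi_{k-1,k}f)^2\right).
  \end{align}

  Two classes $(k,u)$ and $(l,w)$ with $k<l$ are joined by the sequence
  \[
    (k,u),\ (k,k+1),\ (k+1,k+1),\ (k+1,k+2),\ \dots,\ (l,l),\ (l,w).
  \]
  If $k=l$, we join them directly.
  There is at most one move within each level, which we bound by Lemma~\ref{lem:transport},
  and at most one move between each pair of consecutive levels.
  Cauchy--Schwarz and \eqref{eqn:dirichlet} give
  \[
    (\pi_{k,u}f-\pi_{l,w}f)^2\le\left(\frac{4mn}q+2n\right)\frac{\mathcal E(f)}{\theta_{\min}}\le\tau\,\mathcal E(f).
  \]
  Let $\varphi=h_{k,u}/\theta_{k,u}-1$.
  Since $\rho$ is a mixture of the classes, $\langle\varphi,f\rangle_\rho^2=(\pi_{k,u}f-\rho f)^2\le\tau\mathcal E(f)$ for all $f$.

  The numbers $\sigma_j=\langle\varphi,P^j\varphi\rangle_\rho$ are non-negative and non-increasing.
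  Take $f=\sum_{j<t}P^j\varphi$.
  Then $\langle\varphi,f\rangle_\rho=\sum_{j<t}\sigma_j$, and $\mathcal E(f)=\langle f,\varphi-P^t\varphi\rangle_\rho\le\sum_{j<t}\sigma_j$.
  It follows that $\sum_{j\ge0}\sigma_j\le\tau$.

  The variance in (2) is at most $\frac2t\sum_j\sigma_j$.
  For (1), take the class $(0,r)$.
  The density after $b$ steps is $1+P^b\varphi$, and $\|P^b\varphi\|_\rho^2=\sigma_{2b}\le\tau/(2b)$.
\end{proof}

\subsection{Reliability approximation}

Say that the weights are \emph{rough} if $q/2\le\lambda_{k,u}Z_{k,u}\le2$ for all classes.
There are at most $n^2$ classes, so rough weights have $\theta_{\min}\ge q/(4n^2)$ and $\tau\le\tau_0:=24mn^3/q^2$.

\begin{lemma}\label{lem:estimate}
  Given rough weights and $0<\eps,\delta\le1$, we can compute $(1\pm\eps)$-approximations to $Z_{L,u}$ for all $u$,
  with failure probability at most $\delta$, in $O(\tau_0\,\eps^{-2}\log(n/\delta))$ steps of the chain.
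\end{lemma}
\begin{proof}
  Start from $\pi_{0,r}$ and discard $\lceil50\tau_0\rceil$ steps.
  Let $H_{k,u}$ be the average of $h_{k,u}$ over the next $\lceil180\tau_0/\eps^2\rceil$ steps, for $k\in\{0,L\}$.
  Fix $u$.
  By Lemma~\ref{lem:chain} and Chebyshev's inequality, both $H_{L,u}/\theta_{L,u}$ and $H_{0,r}/\theta_{0,r}$ lie within $1\pm\eps/3$,
  except with probability at most $\frac1{20}+\frac1{10}+\frac1{10}=\frac14$.
  Since $Z_{0,r}=1$, the ratio $\lambda_{0,r}H_{L,u}/(\lambda_{L,u}H_{0,r})$ is then a $(1\pm\eps)$-approximation to $Z_{L,u}$.
  (Take the ratio to be $1$ if either average is zero.)
  For each $u$, output the median over $O(\log(n/\delta))$ independent runs.
\end{proof}

\begin{theorem}\label{thm:general}
  For any digraph and $0<\eps\le1$, a $(1\pm\eps)$-approximation to $Z$ can be computed with probability at least $3/4$ in time
  \[
    O\left(\frac{m^2n^3}{q^2}\left(n+\frac1{\eps^2}\right)\log\frac n\eps\right).
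  \]
  Within the same time bound, we can sample from a distribution within total variation distance $\eps$ of $\pi$.
\end{theorem}
\begin{proof}
  We first find weights with $1/2\le\lambda_{k,u}Z_{k,u}\le2$ at every level.
  Set $\lambda_{0,u}=1$.
  For $L=1,\dots,n-1$, provisionally set $\lambda_{L,u}=\lambda_{L-1,u}$.
  These weights are rough by \eqref{eqn:levels}.
  Apply Lemma~\ref{lem:estimate} with fresh randomness, accuracy $1/2$, and failure probability $\eps/(8n)$.
  Then replace each $\lambda_{L,u}$ by the reciprocal of the estimate of $Z_{L,u}$.
  The whole process takes $O(n\tau_0\log(n/\eps))$ steps, and fails with probability at most $\eps/8$.

  For counting, apply Lemma~\ref{lem:estimate} once more, with $L=n-1$, accuracy $\eps$, and failure probability $1/8$.
  Output the estimate of $Z_{n-1,r}=Z$.

  For sampling, multiply $\lambda_{n-1,r}$ by $n^2$.
  Then $\theta_{n-1,r}\ge1/8$ and $\theta_{\min}\ge1/(8n^2)$, so $\tau\le2\tau_0$.
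  Run the chain from $\pi_{0,r}$ for $O(\tau_0/\eps^2)$ steps, so that it is within distance $\eps/32$ of $\rho$.
  Choose $u$ as in the first line of Algorithm~\ref{alg:chain}, and accept $S$ if $(k,u)=(n-1,r)$.
  Under $\rho$, an accepted $S$ would have distribution exactly $\pi$.
  So we accept with probability at least $1/16$, and an accepted sample is within distance $\eps/2$ of $\pi$.
  Make $O(\log(2/\eps))$ independent attempts and output the first accepted sample, or $A$ if there is none.
  The probability that there is none can be made at most $\eps/4$.

  Each step takes $O(m)$ time, which gives the stated bound.
\end{proof}

\begin{remark}
  Small values of $q$ can be removed by a gadget.
  Suppose that an arc $u\to v$ is open with probability $q_a<1/2$, and choose $\ell$ with $1/2\le2^\ell q_a<1$.
  Replace the arc by a path from $u$ to $v$ through $\ell$ new vertices, whose arcs are open with probabilities $1/2,\dots,1/2,2^\ell q_a$.
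  Give each new vertex an arc to $u$ that never fails.
  This preserves $Z$, and samples correspond by declaring the old arc open when the whole path is open.
  Hence Theorem~\ref{thm:general} gives polynomial time for arbitrary probabilities written in binary.
\end{remark}

\section{Concluding remarks}

The main question that we leave open is whether reachability can be approximated in time $\tO(mn)$ on every digraph.
This bound is now known for the Eulerian case and for the two-terminal case \cite{FFG26}, by quite different algorithms.

For general digraphs, sampling substantially faster than $mn$ would also speed up counting.
Take a two-terminal instance with source $s$, target $r$, and reliability $R$.
Give every other vertex an arc to $s$ that never fails, and add one more arc $s\to r$ that is open with probability $c$.
Under $\pi$, this last arc is open with probability $c/(c+(1-c)R)$.
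A binary search on $\log c$ therefore approximates $R$ within a constant factor from polylogarithmically many samples,
provided that the original open probabilities are bounded away from $0$.
This reduction does not preserve the Eulerian property.
So an exact sampler for Eulerian digraphs that is faster than cluster-popping may well exist.

\begin{thebibliography}{CGZZ24}

\bibitem[ALOV19]{ALOV19}
N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant.
Log-concave polynomials II: high-dimensional walks and an FPRAS for counting bases of a matroid.
In \emph{STOC}, 2019.

\bibitem[Bal80]{Bal80}
M.~O. Ball.
Complexity of network reliability computations.
\emph{Networks}, 10, 1980.

\bibitem[BH20]{BH20}
P.~Br\"and\'en and J.~Huh.
Lorentzian polynomials.
\emph{Ann. of Math.}, 192, 2020.

\bibitem[CGZZ24]{CGZZ24}
X.~Chen, H.~Guo, X.~Zhang, and Z.~Zou.
Near-linear time samplers for matroid independent sets with applications.
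In \emph{APPROX/RANDOM}, 2024.

\bibitem[CL26]{CL26}
X.~Chen and K.~Liu.
An FPRAS for counting common bases of two matroids.
arXiv:2610.06724, 2026.

\bibitem[CVY26]{CVY26}
X.~Chen, E.~Vigoda, and X.~Yang.
Faster FPRAS for the permanent via restricted Poincar\'e inequalities and coupled flows.
arXiv:2608.26599, 2026.

\bibitem[FFG26]{FFG26}
W.~Feng, Y.~Fu, and H.~Guo.
Approximating two-terminal network reliability.
arXiv:2608.02523, 2026.

\bibitem[FGZ26]{FGZ26}
W.~Feng, H.~Guo, and Y.~Zhang.
An $\tO(n^2)$-time sampler for zero-field ferromagnetic Ising models.
arXiv:2609.26197, 2026.

\bibitem[GH18]{GH18}
H.~Guo and K.~He.
Tight bounds for popping algorithms.
arXiv:1807.01680, 2018.

\bibitem[GJ19]{GJ19}
H.~Guo and M.~Jerrum.
A polynomial-time approximation algorithm for all-terminal network reliability.
\emph{SIAM J. Comput.}, 48, 2019.

\bibitem[GJL19]{GJL19}
H.~Guo, M.~Jerrum, and J.~Liu.
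Uniform sampling through the Lov\'asz local lemma.
\emph{J. ACM}, 66, 2019.

\bibitem[GP14]{GP14}
I.~Gorodezky and I.~Pak.
Generalized loop-erased random walks and approximate reachability.
\emph{Random Structures Algorithms}, 44, 2014.

\bibitem[Har60]{Har60}
T.~E. Harris.
A lower bound for the critical probability in a certain percolation process.
\emph{Proc. Cambridge Philos. Soc.}, 56, 1960.

\bibitem[JSV04]{JSV04}
M.~Jerrum, A.~Sinclair, and E.~Vigoda.
A polynomial-time approximation algorithm for the permanent of a matrix with nonnegative entries.
\emph{J. ACM}, 51, 2004.

\bibitem[Ope26]{Ope26}
OpenAI.
Approximate counting of common bases of two matroids.
Preprint, github.com/openai/math, 2026.

\bibitem[Oxl11]{Oxl11}
J.~Oxley.
\emph{Matroid Theory}.
Oxford University Press, second edition, 2011.

\bibitem[PB83]{PB83}
J.~S. Provan and M.~O. Ball.
The complexity of counting cuts and of computing the probability that a graph is connected.
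\emph{SIAM J. Comput.}, 12, 1983.

\bibitem[PP16]{PP16}
K.~Perrot and T.~V. Pham.
Chip-firing game and a partial Tutte polynomial for Eulerian digraphs.
\emph{Electron. J. Combin.}, 23, 2016.

\bibitem[\v{S}VV09]{SVV09}
D.~\v{S}tefankovi\v{c}, S.~Vempala, and E.~Vigoda.
Adaptive simulated annealing: a near-optimal connection between sampling and counting.
\emph{J. ACM}, 56, 2009.

\bibitem[T\'ot24]{Tot24}
L.~T\'othm\'er\'esz.
A geometric proof for the root-independence of the greedoid polynomial of Eulerian branching greedoids.
\emph{J. Combin. Theory Ser. A}, 2024.

\bibitem[Val79]{Val79}
L.~G. Valiant.
The complexity of enumeration and reliability problems.
\emph{SIAM J. Comput.}, 8, 1979.

\end{thebibliography}

\end{document}
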